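# Translation, libration and the origin of diffuse scattering in crystalline carbon tetraiodide

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diffuse neutron scattering of tetragonal CI₄, attributed so far to molecular libration, is analysed for rigid molecules with harmonic iodine–iodine contacts. It is proved that pure libration displaces the iodine atoms less than pure translation does, for all non-negative force constants with the longest contact the weakest. Pure libration then gives less than 42% of the averaged one-phonon diffuse intensity. Two further results require no force field. Translations alone reproduce more than half of the averaged diffuse intensity once the carbon displacement parameters reach 0.012 Å². Also, for almost every crystal geometry, one exact powder pattern determines all intermolecular libration correlations, and hence the librational diffuse scattering in three dimensions.

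PACS numbers: 61.05.fm, 63.20.-e

## 1. Introduction

Several carbon tetrahalides form plastic crystals, in which hindered molecular rotation produces strong diffuse scattering (for CBr₄, see [1]). Carbon tetraiodide is orientationally ordered at room temperature, with space group $I\bar42m$ [2]. Temleitner and Pusztai [3] nevertheless observed diffuse scattering in its neutron powder pattern. They fitted the pattern by Reverse Monte Carlo (RMC) modeling and assigned the diffuse part to libration, on the basis of the spread of the iodine positions. That spread also contains the motion of the molecular centres, and the two contributions were not separated. No later separation for CI₄ appears to have been published.

The description of rigid molecules by translation and libration tensors is standard [4], as are their lattice dynamics and thermal diffuse scattering [5]. Diffuse patterns are now calculated from specified rigid-body models [6, 7] or displacement correlations [8]. Each such calculation concerns one choice of parameters. In the opposite direction, lattice dynamical information has been extracted from powder data by numerical fitting [9, 10], although the reliability of doing so has been questioned [11].

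The present work compares libration with translation in CI₄ through inequalities that hold for a whole family of force fields. It then proves that the librational part of the scattering is fixed uniquely by the powder pattern, and gives the inversion formula.

## 2. Experimental input

No measurement or simulation is reported here. The following values are taken from [3]: $a=6.4202$ Å, $c=9.5762$ Å, the bond length $d=2.157$ Å, and the scattering lengths $b_C=6.646$ fm and $b_I=5.28$ fm. Thus $b_C^2=44.17$ fm² and $4b_I^2=111.51$ fm². The pattern was recorded at 298 K, up to $Q=10.55$ Å⁻¹.

The carbon atoms form a body-centred lattice. The iodine atoms of each molecule are at $\mathbf a_j=p\boldsymbol\epsilon$, $j=1,\dots,4$, where $p=d/\sqrt3$ and $\boldsymbol\epsilon$ runs over the sign vectors with $\epsilon_1\epsilon_2\epsilon_3=1$. The carbon atom is at $\mathbf a_0=0$. We write

$$\delta=2p=2.49069\ \text{Å},\qquad \sigma=a-\delta=3.92951\ \text{Å},\qquad g=c-2\delta=4.59482\ \text{Å}.$$

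## 3. Structural modeling

### 3.1. Displacements and diffuse intensity

Atom $j$ is displaced by $\mathbf u+\boldsymbol\theta\times\mathbf a_j$, where $\mathbf u$ is the translation and $\boldsymbol\theta$ the libration of its molecule. Throughout, these variables are jointly Gaussian with zero mean, and their distribution has the symmetry of the crystal. The atomic displacement tensors are $U_C$ and $U_I$. With $\boldsymbol\phi=p\boldsymbol\theta$, put

$$M_T=\langle|\mathbf u|^2\rangle,\qquad M_L=\langle|\boldsymbol\theta\times\mathbf a_j|^2\rangle=2\langle|\boldsymbol\phi|^2\rangle .$$

The iodine atoms are equivalent and $\sum_j\mathbf a_j=0$, so $\operatorname{tr}U_I=M_T+M_L$.

The amount of diffuse scattering is measured by a weighted average of the diffuse intensity per molecule,

$$D=(w^2/\pi)^{3/2}\int e^{-w^2Q^2}I_{\rm diff}(\mathbf Q)\,d^3Q. \tag{1}$$

This depends only on the powder average. For $w^2=0.025$ Å², 86% of the weight lies within the range of [3].

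For a Gaussian interatomic vector of mean $\mathbf v$ and covariance $\Sigma$, the same average of the phase factor is

$$\Gamma(\mathbf v,\Sigma)=\det(1+\Sigma/2w^2)^{-1/2}\exp\left[-\tfrac12\mathbf v\cdot(2w^2+\Sigma)^{-1}\mathbf v\right]. \tag{2}$$

Subtracting the Bragg part, each ordered pair of atoms contributes $b_jb_k[\Gamma(\mathbf v,\Sigma)-\Gamma(\mathbf v,U_j+U_k)]$ to $D$ (cf. [8]). The terms pairing an atom with itself sum to

$$D^s=b_C^2F(U_C)+4b_I^2F(U_I),\qquad F(U)=1-\det(1+U/w^2)^{-1/2}. \tag{3}$$

The other terms are small, whatever the correlations. Let $\lambda$ bound the eigenvalues of $U_C$, $U_I$ and the covariance of $\boldsymbol\theta\times\mathbf a_j$. Then

$$|D-D^s|<0.7\ \text{fm}^2\qquad\text{if}\qquad w^2+\lambda\le0.175\ \text{Å}^2. \tag{4}$$

To see this, measure lengths in Å. For the eight bonded ordered pairs both values of $\Gamma$ lie in $[0,e^{-d^2/0.7}]$, giving at most 0.37 fm². For all other pairs the covariances are at most $4\lambda$, so $\Gamma\le e^{-v^2/1.4}$. The twelve intramolecular I–I pairs give at most 0.05 fm². Intermolecular distances exceed 4, and at most $(1+\rho)^3$ sites lie within $\rho$ of a site, because sites are more than 2 apart. These pairs give at most

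$$b_C(b_C+4b_I)\int_4^\infty(1+\rho)^3\,\frac{2\rho}{1.4}\,e^{-\rho^2/1.4}\,d\rho<0.28\ \text{fm}^2 .$$

At one-phonon order, that is, to first order in the covariances, each omitted term carries a factor $e^{-v^2/4w^2}$. This is below $10^{-20}$ for $w^2=0.025$ Å².

### 3.2. Intermolecular forces

There are three intermolecular I–I distances below 5.5 Å. Put $\mathbf R_\epsilon=(\epsilon_1a,\epsilon_2a,\epsilon_3c)/2$ and $t,t'=\pm1$.

| Length | First atom | Second atom | Force constant |
|---|---|---|---|
| $\ell_1=4.0125$ Å | $p\boldsymbol\epsilon$ | $\mathbf R_\epsilon+p(t\epsilon_1,-t\epsilon_2,-\epsilon_3)$ | $K_1$ |
| $\ell_2=4.6524$ Å | $p(1,t,t)$ | $(a,0,0)+p(-1,t',-t')$, and equivalents along $y$ | $K_2$ |
| $\ell_3=4.8950$ Å | $p\boldsymbol\epsilon$ | $\mathbf R_\epsilon+p(-\epsilon_1,-\epsilon_2,\epsilon_3)$ | $K_3$ |

Each contact has energy $K_ie^2/2$, where $e$ is the relative displacement of its atoms along the contact. Classical statistics is used.

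Consider a plane wave, and let $z$ be the phase factor of the second molecule. Write $u_i$ and $\phi_i$ for the Cartesian components multiplied by $\epsilon_i$. The two short contacts towards $\mathbf R_\epsilon$ have extensions $e_\pm$ given by

$$\begin{aligned}
\ell_1(e_++e_-)&=(z-1)[\sigma(u_1+u_2)+gu_3]+(\sigma z+\sigma-g)(\phi_1-\phi_2),\\
\ell_1(e_+-e_-)&=(z-1)\delta(u_1-u_2)-[(g+\delta)z+\delta](\phi_1+\phi_2)+2(\sigma z+\delta)\phi_3 .
\end{aligned}$$

The contacts towards $(a,0,0)$ have, for $t'=t$ and $t'=-t$ respectively,

$$\begin{aligned}
\ell_2e&=(z-1)(\sigma u_x-\delta\phi_x)-t[(z-1)(\delta u_z+\sigma\phi_z)+a(z+1)\phi_y],\\
\ell_2e&=(z-1)(\sigma u_x+\delta\phi_x)-t[(z-1)(\delta u_y-\sigma\phi_y)-a(z+1)\phi_z].
\end{aligned}$$

For the third contact only the translational part, $\ell_3e=\frac12(z-1)[(\sigma-\delta)(u_1+u_2)+cu_3]$, is needed.

The sum $\sum K_i|e|^2$ defines a $6\times6$ force constant matrix. Its translational block is $A=\sum K_iA_i$ and its rotational block is $B=\sum K_iB_i$, all terms being positive semidefinite. Let $c_i$ and $s_i$ be the cosines and sines of $(\xi,\eta,\zeta)=(k_xa,k_ya,k_zc)/2$, and put

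$$r=c_1c_2c_3,\qquad P_1=-c_1s_2s_3,\qquad J_1=s_1c_2c_3,$$

with the other $P_i$ and $J_i$ defined cyclically. Averaged over the four $\boldsymbol\epsilon$, $\operatorname{Re}z$ gives $r$ and $\epsilon_iz$ gives $P_i+iJ_i$. Hence $A_1$ and $A_3$ have the form

$$\begin{pmatrix}h_1(1-r)&-h_2P_3&-h_3P_2\\-h_2P_3&h_1(1-r)&-h_3P_1\\-h_3P_2&-h_3P_1&h_4(1-r)\end{pmatrix}, \tag{5}$$

with $(h_1,\dots,h_4)=(5.3774,\,2.2950,\,4.4857,\,5.2452)$ and $(0.1728,\,0.1728,\,1.1501,\,7.6544)$, respectively. Further,

$$A_2=\operatorname{diag}\big(11.4143s_1^2+2.2929s_2^2,\ \ 2.2929s_1^2+11.4143s_2^2,\ \ 2.2929(s_1^2+s_2^2)\big).$$

The Hermitian matrix $B_1$ has diagonal $(X,X,Z)$ and upper entries

$$\begin{gathered}
B_{xy}=5.0340P_3,\quad B_{xz}=-6.8160P_2+1.9529iJ_2,\quad B_{yz}=-6.8160P_1+1.9529iJ_1,\\
X=8.9801(1+\alpha r),\quad Z=10.7548(1+\beta r),\quad \alpha=0.41591,\quad\beta=0.90435 .
\end{gathered} \tag{6}$$

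In $B_2$ the cross terms cancel. Its diagonal is

$$\begin{aligned}
(B_2)_{xx}&=12.7639-2.2929\cos2\xi+4.7639\cos2\eta,\\
(B_2)_{zz}&=20.9420+4.7639(\cos2\xi+\cos2\eta),
\end{aligned} \tag{7}$$

with $\xi$ and $\eta$ exchanged for $(B_2)_{yy}$.

## 4. Results and discussion

Each motion is isolated by suppressing the other at unchanged forces and temperature. *Pure libration* means that the centres are pinned, and *pure translation* that the orientations are locked. Equipartition gives the corresponding amplitudes

$$M_L^0=2k_BT\langle\operatorname{tr}B^{-1}\rangle_k,\qquad U_C^0=k_BT\langle A^{-1}\rangle_k,\qquad M_T^0=\operatorname{tr}U_C^0,$$

where $\langle\cdot\rangle_k$ averages over independent uniform angles $\xi,\eta,\zeta$.

**Result 1.** *Let $K_1>0$, $K_2\ge0$ and $0\le K_3\le\min(K_1,K_2)$. Then*

$$M_L^0\le\frac{3k_BT}{3.529K_1+6.607K_2}<\frac{3k_BT}{3.240K_1+4.989K_2+1.883K_3}\le M_T^0. \tag{8}$$

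*For every $T$ and $w$, with all multiphonon orders included, $D^s$ for pure libration is less than 0.717 times $D^s$ for pure translation. At one-phonon order it is less than 42% of $D^s$ for the unconstrained crystal.*

The middle inequality holds because $0.289K_1+1.618K_2>1.883K_3$. The outer ones are derived in sections 4.1 and 4.2, and the intensities are treated in section 4.3.

### 4.1. Librational amplitudes

We first bound $\Delta=\det B_1/(X^2Z)$ over the whole zone. Put $H=46.458s_3^2+3.814c_3^2$ and

$$\Omega=|B_{xz}|^2+|B_{yz}|^2=(c_1^2s_2^2+s_1^2c_2^2)H .$$

Expansion of the determinant gives

$$\Delta=1-\frac{B_{xy}^2}{X^2}-\frac{\Omega}{XZ}+\chi,\qquad \chi=-\frac{10.068\,r\,s_1^2s_2^2H}{X^2Z}.$$

Therefore $1-\Delta=(c_1^2s_2^2+s_1^2c_2^2)G_1+s_1^2s_2^2G_2$, where

$$G_1=\frac{H}{XZ},\qquad G_2=\frac{25.341c_3^2}{X^2}+\frac{10.068\,rH}{X^2Z}.$$

The two weights are non-negative and add up to $Y=1-c_1^2c_2^2$. Thus $1-\Delta\le\max(YG_1,YG_2)$.

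We have $H\le46.458(1-0.958^2c_3^2)$. The inequality $(1-x^2)(1-y^2)\le(1-|xy|)^2$ then yields $YH\le46.458(1-0.958|r|)^2$. Since $\alpha<\beta<0.958$, it follows that $YG_1<0.482$.

For $G_2$, use $Yc_3^2\le1-r^2\le(1+\alpha r)^2/(1-\alpha^2)$. The first term of $YG_2$ is then below 0.381. The second is non-positive for $r\le0$, and at most $0.540\,r(1-0.958r)^2<0.084$ for $r>0$. Consequently

$$\Delta>0.518 .$$

For distinct $i,j,l$, the cofactor formula for $B_1$ reads

$$B_{ii}(B_1^{-1})_{ii}=1+\frac1\Delta\left[\frac{|B_{ij}|^2}{B_{ii}B_{jj}}+\frac{|B_{il}|^2}{B_{ii}B_{ll}}-\chi\right].$$

The bracket is non-negative, because the left side is at least 1 for a positive definite matrix. We may therefore replace $\Delta$ by 0.518 in an upper bound.

After this replacement, the terms containing $-\chi$ have a non-positive average. Indeed, $\xi\to\pi-\xi$ reverses $r$ and preserves $s_1^2s_2^2H$, while $X$ and $Z$ are smaller for negative $r$. Hence

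$$\langle\operatorname{tr}B_1^{-1}\rangle_k\le\left\langle\frac2X+\frac1Z\right\rangle_k+\frac1{0.518}\left\langle\frac{2B_{xy}^2}{X^3}+\frac{\Omega}{X^2Z}+\frac{\Omega}{XZ^2}\right\rangle_k . \tag{9}$$

The averages are bounded by expanding in $r$; odd powers drop out. With $\omega_n=\binom{2n}{n}4^{-n}=\langle c_i^{2n}\rangle_k$, the required moments are

$$\begin{gathered}
\langle r^{2n}\rangle_k=\omega_n^3,\qquad \langle P_i^2r^{2n}\rangle_k=\frac{(2n+1)\omega_n^3}{(2n+2)^3},\\
\langle\Omega r^{2n}\rangle_k=2[46.458+3.814(2n+1)]\,\langle P_i^2r^{2n}\rangle_k .
\end{gathered}$$

Each sequence decreases with $n$, and the coefficients $\gamma_n$ of $r^{2n}$ in the functions below are positive. Replacing all moments with $n\ge4$ by the one with $n=4$ thus gives an upper bound. Here $\gamma_0=1$, and $\sum_n\gamma_n$ is the mean of the values of the function at $r=\pm1$.

| Weight | Function | $\gamma_1$ | $\gamma_2$ | $\gamma_3$ | $\sum_{n\ge4}\gamma_n$ | Bound on the average |
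|---|---|---|---|---|---|---|
| 1 | $(1+\alpha r)^{-1}$ | 0.1730 | 0.0299 | 0.0052 | 0.0011 | 1.0234 |
| 1 | $(1+\beta r)^{-1}$ | 0.8179 | 0.6689 | 0.5471 | 2.456 | 1.2045 |
| $P_3^2$ | $(1+\alpha r)^{-3}$ | 1.038 | 0.449 | 0.145 | 0.054 | 0.1318 |
| $\Omega$ | $(1+\alpha r)^{-2}(1+\beta r)^{-1}$ | 2.089 | 2.118 | 1.836 | 8.41 | 14.70 |
| $\Omega$ | $(1+\alpha r)^{-1}(1+\beta r)^{-2}$ | 3.379 | 5.159 | 6.231 | 77.9 | 18.40 |

Substitution in (9) gives $\langle\operatorname{tr}B_1^{-1}\rangle_k<0.3400+0.0439/0.518<0.425$.

Each entry of (7) is a constant times $1+x$, with $x$ distributed symmetrically about zero. Thus $\langle(1+x)^{-1}\rangle_k\le1+\langle x^2\rangle_k/(1-\max x^2)$, which gives

$$\langle\operatorname{tr}B_2^{-1}\rangle_k\le2(0.08803)+0.05087<0.227 .$$

Finally, $B\ge K_1B_1+K_2B_2$. For $K_2>0$, convexity of the matrix inverse implies

$$B^{-1}\le x^2(K_1B_1)^{-1}+(1-x)^2(K_2B_2)^{-1},\qquad 0<x<1.$$

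Taking the averaged trace and minimizing over $x$, we obtain

$$\langle\operatorname{tr}B^{-1}\rangle_k\le(K_1/0.425+K_2/0.227)^{-1}.$$

This also holds for $K_2=0$, and proves the first inequality of (8).

### 4.2. Translational amplitudes

Put $f=1/(1-r)$. Two constants are needed, the first being Watson's body-centred cubic integral [12]:

$$W=\langle f\rangle_k=\sum_{n\ge0}\omega_n^3=1.39320,\qquad S=\sum_{n\ge0}\frac{\omega_n^3}{n+1}=1.10230 .$$

Summing the telescoping identity

$$(n+1)\omega_{n+1}^3-n\omega_n^3=\omega_n^3\left[-\frac12+\frac3{4(n+1)}-\frac1{8(n+1)^2}\right]$$

shows that $\sum\omega_n^3/(n+1)^2=6S-4W$. Expansion in $r$ now gives

$$\begin{gathered}
\langle f^2s_i^2\rangle_k=W-\frac S2,\qquad \mu\equiv\langle f^3P_i^2\rangle_k=\sum_n\frac{(2n+1)^2\omega_n^3}{8(n+1)^2}=\frac S4,\\
\mu'\equiv-\langle f^4P_1P_2P_3\rangle_k=\sum_n\frac{n(2n+1)\omega_n^3}{12(n+1)^2}=\frac{3S-2W}{12},\\
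\langle f^4P_2^2s_1^2\rangle_k=3\langle f^4P_2^2s_2^2\rangle_k=\sum_n\frac{(2n+1)^2\omega_n^3}{8(n+1)^2}\,\frac{2n+3}{2n+4}\le\mu .
\end{gathered}$$

Take the trial vectors $\mathbf y_x=f(1,0,fP_2/2)$ and $\mathbf y_z=f(fP_2/2,fP_1/2,1)$. The Cauchy–Schwarz inequality gives

$$\langle(A^{-1})_{ii}\rangle_k\ge\frac1{\kappa_i},\qquad \kappa_i=\frac{\langle\mathbf y_i\cdot A\mathbf y_i\rangle_k}{W^2},\qquad i=x,z.$$

A matrix of the form (5) contributes $h_1W-h_3\mu+h_4\mu/4$ to $W^2\kappa_x$, and $h_4W-2h_3\mu+h_1\mu/2+h_2\mu'/2$ to $W^2\kappa_z$. The matrix $A_2$ contributes at most 11.753 and 5.540, respectively. Therefore

$$\begin{aligned}
\kappa_x&\le3.410K_1+6.056K_2+0.233K_3,\\
\kappa_z&\le2.899K_1+2.855K_2+5.182K_3 .
\end{aligned} \tag{10}$$

By symmetry $U_C^0$ is diagonal, with equal $xx$ and $yy$ entries. With $\bar\kappa=(2\kappa_x+\kappa_z)/3$, it follows that

$$M_T^0\ge k_BT(2/\kappa_x+1/\kappa_z)\ge3k_BT/\bar\kappa .$$

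This completes the proof of (8).

### 4.3. Diffuse intensities

For pure libration, $U_C=0$ and $U_I$ has a zero eigenvalue along the bond. Hence $\det(1+U_I/w^2)^{1/2}\le1+M_L^0/2w^2$.

For pure translation, all five atoms have the tensor $U_C^0$. Convexity of $\ln(1+k_BT/\kappa w^2)$ in $\kappa$ gives

$$\det(1+U_C^0/w^2)^{1/2}\ge\left(1+\frac{k_BT}{\bar\kappa w^2}\right)^{3/2}\ge1+\frac{3k_BT}{2\bar\kappa w^2}>1+\frac{M_L^0}{2w^2}.$$

By (3), the ratio of the two intensities is below $4b_I^2/(b_C^2+4b_I^2)<0.717$.

A diagonal block of the inverse of a positive definite matrix is at least the inverse of that block. The unconstrained crystal, whenever it is stable, therefore has $U_C\ge U_C^0$ and $M_L\ge M_L^0$. Its one-phonon intensity is

$$D^s=[(b_C^2+4b_I^2)M_T+4b_I^2M_L]/2w^2 .$$

Pure libration gives $4b_I^2M_L^0/2w^2$, which is a fraction below $4b_I^2/(b_C^2+8b_I^2)<0.42$. This proves Result 1.

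The comparison tolerates sizeable departures from contact forces. Take any harmonic force field with the crystal symmetry whose translational block is at most $1.16A$ and whose rotational block is at least $0.84B$. The ratio of the two amplitude bounds grows by at most $1.16/0.84$. The intensity ratio is then below $0.717\times1.16/0.84<1$, and the one-phonon fraction remains below one half.

The actual, coupled motion can be examined without any force field. Let $D_T$ be the value of (1) after all rotations are deleted from the configurations, and $D_L$ its value after all translations are deleted.

**Result 2.** *Let $w^2=0.025$ Å² and $\lambda\le0.15$ Å², with arbitrary correlations. If the eigenvalues of $U_C$ are at least 0.012 Å², then $D_T>D/2$. If they are at least 0.035 Å², then also $D_T>D_L$.*

Indeed, (3), (4) and $F(U_I)\le1$ give, in fm²,

$$D_T\ge155.68F(U_C)-0.7,\qquad D\le44.17F(U_C)+112.22,\qquad D_L\le112.22 .$$

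The two hypotheses give $F(U_C)>0.444$ and $F(U_C)>0.73$, respectively, and both claims follow.

By (10), the first hypothesis holds at 298 K in every model of Result 1 with $K_1+2.4K_2\le10$ N m⁻¹. For scale, a 12-6 potential with this curvature and its minimum at $\ell_1$ would be 13 kJ mol⁻¹ deep per contact.

These statements concern averaged intensities, and libration may still dominate at particular wavevectors. For example, the stiffness $Z$ for libration about the $c$ axis falls to a tenth of its mean value at $r=-1$.

### 4.4. Angular and orientational correlations

One angular feature reported in [3] needs no disorder. The intermolecular C–I–C distribution was found to peak near 165°, and was contrasted with a crystallographic value of 153.6°. In the average structure of section 2, however, the vector from an iodine atom to the next carbon is $\mathbf R_\epsilon-p\boldsymbol\epsilon$. Its length is 4.50 Å and the C–I–C angle is 163.4°, close to the RMC maximum. The value 153.6° is that of the C–I–I angle at the shortest contact, whose cosine is $-(\sigma+g/2)/(\sqrt3\,\ell_1)=-0.896$.

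We now ask how much a powder pattern reveals about the libration correlations

$$L(\mathbf R)=\langle\boldsymbol\theta_{\mathbf 0}\boldsymbol\theta_{\mathbf R}^{\mathsf T}\rangle .$$

Only the displacement model of section 3.1 is assumed. For finite crystallites the total intensity is the Debye sum

$$I(Q)=\sum_{\mathbf R}m_{\mathbf R}\sum_{j,k=0}^4b_jb_k\left\langle\frac{\sin Q\rho_{jk}}{Q\rho_{jk}}\right\rangle. \tag{11}$$

Here $\rho_{jk}$ is the instantaneous distance between atom $j$ of molecule $\mathbf 0$ and atom $k$ of molecule $\mathbf R$. The pair counts $m_{\mathbf R}\ge0$ are unknown, and only finitely many are non-zero. They may be taken to have the Laue symmetry $4/mmm$.

We use the general iodine positions allowed by the space group, $\mathbf a_j=(\epsilon_1p,\epsilon_2p,\epsilon_3p')$. Call the geometry *generic* if $a^2,c^2,p^2,p'^2,ap,cp'$ are linearly independent over the rationals. This excludes only a set of measure zero, which contains the exactly regular tetrahedron.

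**Result 3.** *For a known generic geometry, exact values of $I(Q)$ on any interval determine all nine components of $L(\mathbf R)$, for every $\mathbf R$ with $m_{\mathbf R}>0$.*

The proof has three steps.

*(i) Distances identify pairs.* Write $\mathbf R=(n_1a,n_2a,n_3c)/2$ and $\mathbf a_k-\mathbf a_j=(l_1p,l_2p,l_3p')$. The mean separation $\mathbf v=\mathbf R+\mathbf a_k-\mathbf a_j$ satisfies

$$v^2=\tfrac14(n_1^2+n_2^2)a^2+\tfrac14n_3^2c^2+(n_1l_1+n_2l_2)ap+n_3l_3cp'+(l_1^2+l_2^2)p^2+l_3^2p'^2 .$$

By genericity, $v$ fixes all six coefficients. For $j\ne k$, a Laue operation brings $\mathbf l$ to $(1,1,1)$, $(2,2,0)$ or $(2,0,2)$. The last two coefficients distinguish these cases from each other and from $j=k$.

In the three cases the other coefficients give, respectively, $(\{n_1,n_2\},n_3)$, $(\{n_1,n_2\},|n_3|)$ and $(n_1,|n_2|,n_3)$. So $v$ fixes $\mathbf v$ up to a Laue operation. The twenty vectors $\mathbf a_k-\mathbf a_j$ with $j\neq k$ are distinct, so the pair is fixed up to crystal symmetry and reversal. All such equivalent pairs have the same function (2).

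*(ii) The overlapping peaks can be separated.* The finite sum (11) is an entire function of $Q$, so its values on an interval fix it everywhere. Its average with the weight of (1) is then known for all $\tau=2w^2>0$. By (2), this average is a finite sum of terms $u(\tau)e^{-E(\tau)}$ with $u$ algebraic and $E$ rational. For large $\tau$,

$$u(\tau)=m_{\mathbf R}b_jb_k\left(1-\frac{\operatorname{tr}\Sigma}{2\tau}+\dots\right),\qquad E(\tau)=\frac{v^2}{2\tau}+\dots$$

Exponentials of distinct rational functions vanishing at infinity are linearly independent over the algebraic functions. The argument is classical. Take a shortest non-trivial relation, divide it by one of its terms and differentiate. The new relation is shorter, hence trivial, so the ratios of the original terms are constant. The exponential of a non-constant rational function would then be algebraic, which its essential singularity rules out.

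Now subtract the sums for two models with the same pattern. The total coefficient of each exponential must vanish. The exponent fixes $v$, and by step (i) a distance with $j\ne k$ belongs to only one class of pairs. For this class the two models must have the same weight and the same value of

$$q_{jk}(\mathbf R)=\operatorname{tr}\Sigma=\big\langle|\mathbf u_{\mathbf R}+\boldsymbol\theta_{\mathbf R}\times\mathbf a_k-\mathbf u_{\mathbf 0}-\boldsymbol\theta_{\mathbf 0}\times\mathbf a_j|^2\big\rangle .$$

*(iii) The translations cancel.* The bonded pair gives $M_L=q_{j0}(\mathbf 0)$. Since $\sum_j\mathbf a_j=0$,

$$q_{00}(\mathbf R)=\tfrac14\sum_{j=1}^4q_{j0}(\mathbf R)-M_L .$$

For iodine labels $j\ne k$, expansion of the squares gives

$$\nu_{jk}\equiv\big\langle(\boldsymbol\theta_{\mathbf 0}\times\mathbf a_j)\cdot(\boldsymbol\theta_{\mathbf R}\times\mathbf a_k)\big\rangle=\tfrac12\,(q_{j0}+q_{0k}-q_{jk}-q_{00}). \tag{12}$$

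Both the translations and their coupling to the rotations have dropped out. The remaining entries are $\nu_{jj}=-\sum_{k\ne j}\nu_{jk}$.

By the vector identity for a product of two cross products, $\nu_{jk}=\mathbf a_j\cdot N\mathbf a_k$, where $N=(\operatorname{tr}L)\mathbb 1-L^{\mathsf T}$. The vectors $\mathbf a_j^*=\frac14(\epsilon_1/p,\epsilon_2/p,\epsilon_3/p')$ satisfy $\sum_j\mathbf a_j^*\mathbf a_j^{\mathsf T}=\mathbb 1$. Therefore

$$N=\sum_{j,k=1}^4\nu_{jk}\,\mathbf a_j^*\mathbf a_k^{*\mathsf T},\qquad L(\mathbf R)=\tfrac12(\operatorname{tr}N)\,\mathbb 1-N^{\mathsf T}. \tag{13}$$

This proves Result 3.

Step (ii) also determines the $m_{\mathbf R}$. The powder pattern therefore fixes the three-dimensional diffuse scattering that remains when the translations are deleted:

$$I_L(\mathbf Q)=b_I^2\sum_{\mathbf R}m_{\mathbf R}\sum_{j,k=1}^4e^{i\mathbf Q\cdot\mathbf v}\,e^{-[\mathbf t_j\cdot L(\mathbf 0)\mathbf t_j+\mathbf t_k\cdot L(\mathbf 0)\mathbf t_k]/2}\left(e^{\mathbf t_j\cdot L(\mathbf R)\mathbf t_k}-1\right),$$

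where $\mathbf t_j=\mathbf a_j\times\mathbf Q$. This is a uniqueness statement for exact data. No stability against noise is claimed for the separation of the peaks.

## 5. Conclusions

In every harmonic contact model of CI₄ considered here, pure libration is a weaker source of diffuse scattering than pure translation, and gives less than 42% of the averaged one-phonon intensity. Independently of the forces, translations alone reproduce more than half of the averaged diffuse intensity once the carbon atoms move by 0.11 Å rms in each direction. A large spread of iodine positions therefore does not establish the librational origin proposed in [3].

The bound of 42% excludes the additional rotation induced by coupling to the translations, and the actual shares in the measured sample have not been evaluated here. The librational part is nevertheless a well-defined property of an ideal powder pattern. For generic geometry, equations (12) and (13) recover all libration correlations, including those induced by the coupling.

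## References

[1] Temleitner L and Pusztai L 2010 *Phys. Rev. B* **81** 134101

[2] Pohl S 1982 *Z. Kristallogr.* **159** 211

[3] Temleitner L and Pusztai L 2013 *J. Phys.: Condens. Matter* **25** 454209 (arXiv:1304.0973)

[4] Schomaker V and Trueblood K N 1968 *Acta Crystallogr. B* **24** 63

[5] Cochran W and Pawley G S 1964 *Proc. R. Soc. A* **280** 1

[6] Van Benschoten A H *et al* 2015 *Acta Crystallogr. D* **71** 1657

[7] Peck A, Poitevin F and Lane T J 2018 *IUCrJ* **5** 211

[8] Fahl B, Bulled J, Korshunov A, Chernyshov D, Kholina Y and Simonov A 2026 arXiv:2608.05051

[9] Dimitrov D A, Louca D and Röder H 1999 *Phys. Rev. B* **60** 6204

[10] Goodwin A L, Tucker M G, Dove M T and Keen D A 2004 *Phys. Rev. Lett.* **93** 075502

[11] Reichardt W and Pintschovius L 2001 *Phys. Rev. B* **63** 174302

[12] Watson G N 1939 *Q. J. Math.* **10** 266
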